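\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{C})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tM}{\widetilde{M}}

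\begin{document}

\begin{abstract}
We show that complex parallelizability of compact manifolds is closed under holomorphic deformations exactly in complex dimensions at most three. In every dimension it is closed for quotients of solvable groups and for quotients of semisimple groups. We also show that the class of threefolds obtained by Ghys by deforming compact quotients of $\SL$ is closed, which determines all the deformations in the large of the quotients by torsion-free lattices.
\end{abstract}

\title{Deformation limits of complex parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent
Let $X$ be a compact complex torus. Its small deformations are tori, and the question whether the same holds for its deformations in the large goes back to Kodaira and Spencer \cite{KS}. The answer is affirmative by the work of Andreotti and Stoll \cite{AS} and of Catanese \cite{Cat}, the main point being that a smooth limit of tori is a torus. Tori are the K\"ahler members of a much larger class, that of the compact complex manifolds with holomorphically trivial tangent bundle. These manifolds are called \emph{complex parallelizable}, and by Wang's theorem \cite{Wang} they are the compact quotients $\Gamma\backslash G$ of complex Lie groups by discrete subgroups. We refer to \cite{Win} for their geometry.

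Much is known about their small deformations. Nakamura \cite{Nak} discovered that a small deformation of the Iwasawa manifold need not be parallelizable. Raghunathan \cite{Rag1} proved that $\Gamma\backslash G$ is locally rigid if $G$ is semisimple with no factor of rank one. For $G=\SL$, Ghys \cite{Ghys} identified the Kuranishi space with the germ of $\mathrm{Hom}(\Gamma,\SL)$ at the trivial homomorphism. The deformation attached to a homomorphism $u$ is the quotient of $\SL$ by the action
\begin{equation}\label{action}
\gamma\cdot g=\gamma\, g\, u(\gamma)^{-1}.
\end{equation}
Jamin \cite{Jam} showed that the complex structures of this form fill an open part of the Teichm\"uller stack, and Tholozan \cite{Tho} showed that completeness is a closed condition for the associated geometric structures. The latter result assumes that the geometric structures converge, which is a priori stronger than the convergence of the complex structures. For nilmanifolds, Rollenske \cite{Rol} described the deformations in the large under hypotheses on the Lie algebra, and Hasegawa, Sillari and Tomassini \cite{HST} recently proved that all small deformations of an invariant complex structure are invariant.

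To our knowledge, it has remained open whether the theorem on limits of tori extends to parallelizable manifolds, and whether the theorems of Raghunathan and Ghys hold in the large. A limit $X_0$ of parallelizable $n$-folds has $n$ linearly independent holomorphic 1-forms by semicontinuity. The difficulty is that they may be dependent at every point of $X_0$.

In this paper we answer these questions. We prove that a limit of quotients of solvable complex Lie groups is parallelizable, and that so is a limit of quotients of semisimple ones. On the other hand, the product of an elliptic curve with a compact quotient of $\SL$ has smooth limits that are not parallelizable. Consequently, \emph{parallelizability is closed under holomorphic deformations in dimension $n$ if and only if $n\leq 3$}. We also prove that the theorems of Raghunathan and Ghys do hold in the large.

\smallskip

The contents of the sections are as follows. Section~\ref{sec-general} fixes the terminology and contains two elementary facts about convergent sequences of complex structures. In Section~\ref{sec-solv} we treat solvable groups (Theorem~\ref{solvable}). We start from the Albanese map of the limit, as in the case of tori, and we control the forms along its fibres by means of nonabelian periods.

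In Section~\ref{sec-ss} we treat semisimple groups (Theorem~\ref{semisimple}) and deduce global rigidity (Corollary~\ref{rigid}). No Albanese map is available here. The key step is Proposition~\ref{invariance}, which says that the image of a holomorphic map that is equivariant under a lattice is infinitesimally invariant under the whole group. It rests on Simpson's restrictions on rigid representations of fundamental groups of projective manifolds.

The examples in dimension at least four are given in Section~\ref{sec-not} (Theorem~\ref{not-closed}). Finally, in Section~\ref{sec-ghys} we show that a limit of Ghys threefolds is a Ghys threefold (Theorem~\ref{ghys-closed}). Together with Jamin's result, this describes whole connected components of the space of complex structures (Corollary~\ref{ghys-large}).

\section{Complex parallelizable manifolds and their limits}\label{sec-general}

\noindent
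All manifolds are connected. We write a compact parallelizable manifold as $\Gamma\backslash G$, with $G$ a simply connected complex Lie group. Its holomorphic 1-forms are the left-invariant ones. In particular, its nonzero holomorphic 1-forms and vector fields have no zeros. Let $\Delta\subset\C$ be a disc centred at the origin. We use the terminology of \cite{Pop}.

\begin{dfn}
A property of compact complex manifolds is \emph{closed under holomorphic deformations} if, in every holomorphic family $(X_t)_{t\in\Delta}$, it holds for $X_0$ whenever it holds for all $X_t$ with $t\neq0$. A \emph{deformation in the large} of $X$ is a manifold joined to $X$ by a finite chain of holomorphic families over connected bases.
\end{dfn}

By Ehresmann's theorem, the fibres of a family near a given one can be seen as complex structures on a fixed smooth manifold. We will prove our closedness results in the following more general setting:
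\begin{equation}\label{setting}
\begin{gathered}
M \text{ is a closed manifold of real dimension } 2n,\\
J_k\to J_0 \text{ in } C^\infty \text{ are complex structures on } M,\qquad X_k=(M,J_k).
\end{gathered}
\end{equation}
We denote by $\tM$ the universal cover and by $\Gamma$ the fundamental group of $M$. If $V$ is a finite-dimensional representation of $\Gamma$, we write $E_V$ for the associated flat bundle. Its holomorphic sections over $X_k$ are the equivariant $J_k$-holomorphic maps $\tM\to V$. We will pass to subsequences without changing the notation.

\begin{lemma}\label{compact}
Fix a type of holomorphic tensor and a flat bundle. For $k\geq1$, let $W_k$ be an $N$-dimensional space of holomorphic tensors of this type on $X_k$ with values in this bundle. Then, along a subsequence, $L^2$-orthonormal bases of $W_k$ converge in $C^\infty$ to a basis of an $N$-dimensional space of such tensors on $X_0$.
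\end{lemma}

\begin{proof}
The Cauchy--Riemann operators have injective symbol and converge in $C^\infty$, so their elliptic estimates are uniform in $k$. Orthonormality with respect to a fixed metric passes to the limit.
\end{proof}

We call the resulting space the \emph{limit} of the $W_k$. For the same reason, a locally bounded sequence of $J_k$-holomorphic functions on $\tM$ has a subsequence converging in $C^\infty_{\rm loc}$ to a $J_0$-holomorphic function.

\begin{lemma}\label{volume}
If the canonical bundle of $X_k$ is trivial for all $k\geq1$, then a nonzero holomorphic $n$-form on $X_0$ has no zeros. In particular, $X_0$ is parallelizable as soon as its holomorphic $1$-forms span the cotangent space at one point.
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, the anticanonical bundle of $X_0$ has a nonzero section. Its product with the given form is a nonzero holomorphic function, hence a nonzero constant.
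\end{proof}

\section{Parallelizability is closed in the solvable case}\label{sec-solv}

\noindent
In this section we extend the theorem on limits of tori to all quotients of solvable complex Lie groups. We need to know that the Albanese fibration of such a quotient is determined by the fundamental group. This is classical (see \cite{BO,Nak}), and we include a short argument based on the theorems of Malcev and Mostow on lattices \cite[Chapters II and III]{Rag2}.

\begin{prop}\label{albanese}
Let $\Gamma$ be a cocompact lattice in a simply connected solvable complex Lie group $G$, and let $G'=[G,G]$. Then $\Gamma'=\Gamma\cap G'$ is a lattice in the nilpotent group $G'$, and it is the kernel of $\Gamma\to H_1(\Gamma,\Z)/\mathrm{torsion}$. Hence $\Gamma\backslash G$ is a holomorphic bundle with fibre $\Gamma'\backslash G'$ over a torus of dimension $q=\dim G/G'$, and $b_1(\Gamma\backslash G)=2q$.
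\end{prop}

\begin{proof}
Let $N$ be the nilradical, in which $\Gamma_N=\Gamma\cap N$ is a lattice. Let $N_1$ be the smallest connected subgroup of $N$ containing $[\Gamma,\Gamma_N]$. Then $N_1\supset[N,N]$, and $[\Gamma,\Gamma_N]$ is cocompact in $N_1$.

Write a real linear form on $\fn/[\fn,\fn]$ as $\Real\mu$, with $\mu$ complex linear. It vanishes on $\fn_1$ if and only if $\mu$ is $\Gamma$-invariant. In that case $g\mapsto\mu\circ\Ad_g$ is a holomorphic map on the compact manifold $\Gamma\backslash G$, so $\mu$ is $G$-invariant. Therefore $\fn_1=[\fg,\fn]$, and $G/N_1$ is a nilpotent group in which the image of $\Gamma$ is a lattice. The commutator subgroup of this lattice is cocompact in $G'/N_1$. Thus $[\Gamma,\Gamma]$ is cocompact in $G'$, and the statements follow.
\end{proof}

\begin{thrm}\label{solvable}
In the setting \eqref{setting}, suppose that every $X_k$, $k\geq1$, is a quotient of a solvable complex Lie group by a discrete subgroup. Then $X_0$ is parallelizable.
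\end{thrm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $k\geq1$ we regard $\Gamma$ as a lattice in a simply connected solvable group $G_k$, and we fix an equivariant biholomorphism $D_k\colon(\tM,J_k)\to G_k$. The subgroup $\Gamma'$ and the integer $q\geq1$ in Proposition~\ref{albanese} do not depend on $k$. Let $B_k=H^0(X_k,\Omega^1)$, and let $W_k\subset B_k$ be the $q$-dimensional subspace of closed forms. We may assume that these spaces have limits $W_0\subset B_0$.

\smallskip
\noindent\emph{The Albanese map of the limit.}
The forms in $W_0$ are closed and holomorphic. Pluriharmonic functions on $X_0$ are constant, so $W_0\oplus\overline{W_0}\to H^1(M,\C)$ is injective, hence bijective. Represent a basis of $H^1(M,\Z)$ by forms in $\Real W_k$ and integrate from a base point. This gives maps
$$
p_k\colon M\longrightarrow A=\R^{2q}/\Z^{2q},\qquad p_k\to p_0\ \text{ in } C^\infty .
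$$
Each $p_k$ is holomorphic for a translation-invariant complex structure on $A$, and $W_k$ is the pullback of the space of holomorphic 1-forms on $A$. For $k\geq1$, the map $p_k$ is the bundle projection of Proposition~\ref{albanese}.

The map $p_0$ is onto. Indeed, lift $p_0$ and $p_1$ to maps $\hat p_0,\hat p_1$ from the corresponding $\Z^{2q}$-cover of $M$ to $\R^{2q}$. Their difference is bounded, and the bundle $\hat p_1$ has a continuous section $\sigma$. Thus $\hat p_0\circ\sigma$ is at bounded distance from the identity of $\R^{2q}$, and it is onto by Brouwer's theorem.

The critical values of $p_0$ therefore form a proper analytic subset $\Sigma\subset A$. For $a\notin\Sigma$, the fibres $F_k=p_k^{-1}(a)$ converge smoothly to $F=p_0^{-1}(a)$. So $F$ is connected, and it is parallelizable by the induction hypothesis. We call $F$ a regular fibre.

\smallskip
\noindent\emph{Periods along the fibres.}
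Let $\fm$ be the real Malcev Lie algebra of $\Gamma'$. It is canonically identified with the Lie algebra of each $G_k'$, and $\Gamma$ acts on it by conjugation. Put $V=\mathrm{Hom}_\R(\fm,\C)$. To a form $\omega\in B_k=\fg_k^*$, $k\geq 1$, we attach the map $P_\omega\colon\tM\to V$ determined by
\begin{equation}\label{period}
P_\omega(x)(\log\gamma)=\omega\bigl(\log\bigl(D_k(x)^{-1}\gamma\, D_k(x)\bigr)\bigr),\qquad\gamma\in\Gamma'.
\end{equation}
It is a holomorphic section of $E_V$ over $X_k$.

Let $\omega_k\in B_k$ converge to $\omega\in B_0$. Let $F$ be a regular fibre, and let $x_k\to x$ be points of $\tM$ lying over $F_k$ and $F$. We claim that
\begin{equation}\label{equiv}
\omega|_F=0\quad\Longleftrightarrow\quad P_{\omega_k}(x_k)\to0 .
\end{equation}
Since $F$ is parallelizable, Lemma~\ref{compact} gives, along a subsequence of any given subsequence, holomorphic coframes $\theta_k$ of $F_k$ converging to a holomorphic coframe $\theta_0$ of $F$. Their structure constants converge, so they define nilpotent Lie brackets on $\C^{n-q}$ for all $k\geq 0$. The corresponding Baker--Campbell--Hausdorff group laws on $\C^{n-q}$ converge too.

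Let $\delta_k$ be the developing map of $\theta_k$ into this group, normalized by $\delta_k(x_k)=0$, where $x_0=x$. By continuous dependence for ordinary differential equations, $\delta_k(\gamma x_k)\to\delta_0(\gamma x)$ for every $\gamma\in\Gamma'$. If we write $\omega_k|_{F_k}=\langle c_k,\theta_k\rangle$ and $\omega|_F=\langle c_0,\theta_0\rangle$, then \eqref{period} gives
$$
P_{\omega_k}(x_k)(\log\gamma)=\langle c_k,\delta_k(\gamma x_k)\rangle\longrightarrow\langle c_0,\delta_0(\gamma x)\rangle .
$$
The points $\delta_0(\gamma x)$ form a lattice in the limit group, so they span $\C^{n-q}$. This proves \eqref{equiv}.

Next, a nonzero holomorphic section of $E_V$ over $X_0$ has no zeros. Indeed, the action of $\Gamma$ on $V$ extends to $G_1$, so it is triangular by Lie's theorem. The last nonzero component $f$ of the section satisfies $f(\gamma x)=\chi(\gamma)f(x)$ for a character $\chi$. Choose $\eta\in W_0$ such that $\Real\eta$ has periods $\log|\chi|$. The holomorphic function $f\exp(-\int\eta)$ has $\Gamma$-invariant modulus, so it is a nonzero constant.

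Suppose now that $\omega$ vanishes on one regular fibre. If $\|P_{\omega_k}\|$ did not tend to $0$, then by \eqref{equiv} a limit of $P_{\omega_k}/\|P_{\omega_k}\|$ would be a nonzero section of $E_V$ with a zero. Hence $P_{\omega_k}\to0$, and by \eqref{equiv} again, $\omega$ vanishes on every regular fibre.

\smallskip
\noindent\emph{Conclusion.}
Let $\omega\in B_0$ vanish on the regular fibres, and let $z_1,\dots,z_q$ be linear complex coordinates on $A$. The regular fibres are compact and connected, so over $A\setminus\Sigma$ we have $\omega=p_0^*\sum f_j\,dz_j$ with $f_j$ holomorphic. The $q$-form $p_0^*(f_j\,dz_1\wedge\dots\wedge dz_q)$ is, up to sign, a product of $\omega$ with elements of $W_0$, so it extends to $X_0$. Integration along the fibres gives
$$
\int_{A\setminus\Sigma}|f_j(a)|^2\,\mathrm{vol}\bigl(p_0^{-1}(a)\bigr)\,da<\infty ,
$$
where the volume refers to a Hermitian metric on $X_0$. The volumes of compact complex submanifolds of $X_0$ have a positive lower bound by Lelong's inequality. So $f_j$ is square integrable, extends across $\Sigma$, and is constant. Thus $\omega\in W_0$.

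We have shown that, for a regular fibre $F$, the restriction $B_0\to H^0(F,\Omega^1)$ has kernel $W_0$. It is onto by a dimension count. Since $W_0$ spans the conormal bundle of $F$, the space $B_0$ spans the cotangent space of $X_0$ at the points of $F$. Lemma~\ref{volume} completes the proof.
\end{proof}

\section{Parallelizability is closed in the semisimple case}\label{sec-ss}

\noindent
We now turn to quotients of semisimple groups. We will use the following known results, in which $S$ is a connected complex semisimple group and $\Lambda\subset S$ is a cocompact lattice.

\begin{enumerate}[(a)]
\item $\Lambda$ is Zariski dense in $S$ regarded as a real algebraic group (Borel), and $H^1(\Lambda,\fs)=0$, so that $\Lambda$ is locally rigid (Weil). See \cite[Chapters V--VII]{Rag2}.
\item An isomorphism between cocompact lattices of two such groups with trivial centre extends to an isomorphism of real Lie groups (Mostow \cite{Mos}). The latter is holomorphic or antiholomorphic on each simple factor.
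\item Let $Y$ be a smooth projective variety, and let $\pi_1(Y)\to S$ be a Zariski dense representation with $H^1(\pi_1(Y),\fs)=0$. Then it comes from a complex variation of Hodge structure, and the real Zariski closure of its image has a compact Cartan subgroup (Simpson \cite[Section 4]{Sim}). In particular, this closure is not $S$ unless $S$ is trivial.
\end{enumerate}

The next result applies to any compact complex manifold with the appropriate fundamental group. Its proof uses Rosenlicht's theorem on jets along the fibres of the algebraic reduction, an idea that appears in Dumitrescu's work on holomorphic geometric structures \cite{Dum}. The auxiliary group $H'$ is needed only in Section~\ref{sec-ghys}.

\begin{prop}\label{invariance}
Let $X$ be a compact complex manifold with fundamental group $\Gamma$. Let $\rho\colon\Gamma\to S$ have finite kernel and image a cocompact lattice. Let $u\colon\Gamma\to H'$ be a homomorphism to a complex linear algebraic group such that $\sigma=(\rho,u)$ has Zariski dense image in $H=S\times H'$. Let $V$ be a finite-dimensional algebraic representation of $H$, and let $F\colon\widetilde X\to V$ be holomorphic and $\sigma$-equivariant. Then
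$$
\fs\cdot F(x)\subset\im dF_x
$$
at every point $x$ where $dF$ has maximal rank.
\end{prop}

\begin{proof}
Let $r$ be the maximal rank, and let $U\subset\widetilde X$ be the connected dense open set where it is attained. Put
$$
\fa=\{\xi\in\fh \mid \xi F(x)\in\im dF_x\ \text{ for all } x\in U\}.
$$
By analyticity, it is enough to check this condition on a nonempty open subset of $U$. The subspace $\fa$ is invariant under $\sigma(\Gamma)$, so it is an ideal of $\fh$. Write $\fs=\fs'\oplus\fs''$ as a sum of ideals, with $\fs'=\fa\cap\fs$. Since $[\fs'',\fa]\subset\fa\cap\fs''=0$, the ideal $\fa$ lies in the Lie algebra $\fn$ of the normal subgroup $N=S'\times H'$, where $S'$ is the connected subgroup with Lie algebra $\fs'$.

We have to prove that the semisimple group $S''=H/N$ is trivial. Let $\sigma''\colon\Gamma\to S''$ be the induced representation. After replacing $X$ by a finite cover and $H'$ by a subgroup of finite index, we may assume by Selberg's lemma that $\sigma''(\Gamma)$ is torsion-free. After a modification of $X$, we may also assume that the algebraic reduction is a holomorphic map $f\colon X\to Y$ onto a smooth projective variety, with connected fibres \cite{Ueno}. Thus every meromorphic function on $X$ comes from $Y$. These operations do not change $\fa$. We also write $f$ for the induced map on $\widetilde X$.

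\smallskip
\noindent\emph{Jets of the image.}
For $x\in U$, the map $F$ sends a small neighbourhood of $x$ onto a germ $Q_x$ of $r$-dimensional submanifold of $V$. Let $j_\ell(x)$ be the $\ell$-jet of $Q_x$ at $F(x)$. It lies in the algebraic $H$-variety of $\ell$-jets of $r$-dimensional submanifolds of $V$. The map $j_\ell$ is equivariant, and it is meromorphic on $\widetilde X$ because its coordinates are rational functions of the derivatives of $F$. The Zariski closure $Z_\ell$ of its image is irreducible and $H$-invariant.

By Rosenlicht's theorem \cite{Ros}, at a general point of $Z_\ell$ the tangent space to the $H$-orbit is the common kernel of the differentials of the invariant rational functions. These functions pull back to meromorphic functions on $X$. Hence, for $x$ outside a countable union of proper analytic subsets,
$$
dj_\ell(\ker df_x)\subset\fh\cdot j_\ell(x)\qquad\text{for all }\ell .
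$$
For such an $x$ and for $w\in\ker df_x$, the sets $\{\xi\in\fh\mid\xi\cdot j_\ell(x)=dj_\ell(w)\}$ form a decreasing sequence of nonempty affine subspaces, so they stabilize.

Let $\xi$ belong to all of them. Write $Q_x$ as a graph $y=\varphi(z)$, and write the vector field induced by $\xi$ on $V$ as $a\,\partial_z+b\,\partial_y$. Its prolongation at $j_\ell(x)$ is tangent to the $\ell$-jet lift of $Q_x$. By the prolongation formula \cite[Theorem 2.36]{Olv}, this means that the function $b-D\varphi\cdot a$ on $Q_x$ vanishes at $F(x)$ together with its derivatives of order at most $\ell$. Since $\ell$ is arbitrary, $\xi$ is tangent to $Q_x$, that is, $\xi\in\fa$. Therefore
\begin{equation}\label{tangent}
dj_\ell(\ker df_x)\subset\fn\cdot j_\ell(x)\qquad\text{for all }\ell .
\end{equation}
The case $w=0$ shows moreover that, for large $\ell$, the Lie algebra of the stabilizer of $j_\ell(x)$ lies in $\fn$. This stabilizer then has finite image in $S''$.

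\smallskip
\noindent\emph{The representation $\sigma''$ descends to $Y$.}
Let $Y^\circ\subset Y$ be the set of regular values of $f$. Let $U_\ell$ be the set of points of $U$ over $Y^\circ$ at which $\dim\fn\cdot j_\ell$ is maximal. It is $\Gamma$-invariant, it is the complement of a proper analytic subset, and by continuity the $\ell$-th inclusion in \eqref{tangent} holds on all of $U_\ell$.

Choose $x$ as above in $\bigcap_\ell U_\ell$, and then choose $\ell$ large. Let $\Phi\subset X$ be the fibre over $f(x)$, and let $\widetilde\Phi$ be the component of its preimage that contains $x$. The set $\widetilde\Phi\cap U_\ell$ is connected. Integrating \eqref{tangent} along paths, we see that $j_\ell$ maps it into a single $N$-orbit. So for $\gamma$ in the image of $\pi_1(\Phi)$ we have $\sigma(\gamma)j_\ell(x)\in N\cdot j_\ell(x)$. It follows that $\sigma''(\pi_1(\Phi))$ is finite, hence trivial. Thus $\sigma''$ induces a representation of $\pi_1(Y^\circ)$.

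Let $D$ be a divisorial component of $Y\setminus Y^\circ$. A small loop around a component of $f^{-1}(D)$ that dominates $D$ is contractible in $X$, and it maps to a positive power of a meridian of $D$. This meridian has an image of finite order in $\sigma''(\Gamma)$, hence trivial image. Consequently $\sigma''$ factors through the surjection $f_*\colon\Gamma\to\pi_1(Y)$.

Now $H^1(\pi_1(Y),\fs'')$ injects into $H^1(\Gamma,\fs'')$, which is zero by (a). Also by (a), the image of $\sigma''$ is Zariski dense in the real group $S''$. By (c), the group $S''$ is trivial.
\end{proof}

\begin{thrm}\label{semisimple}
In the setting \eqref{setting}, suppose that every $X_k$, $k\geq1$, is a quotient of a semisimple complex Lie group by a discrete subgroup. Then $X_0$ is biholomorphic to $X_k$ for infinitely many $k$. In particular, $X_0$ is parallelizable.
\end{thrm}

\begin{proof}
By (a), the kernel of the map from $\Gamma$ to the adjoint group attached to $X_k$ is the centre of $\Gamma$. By (b), along a subsequence there are a single adjoint group $S$ of dimension $n$, a homomorphism $\rho\colon\Gamma\to S$ with finite kernel onto a cocompact lattice, and $\rho$-equivariant holomorphic finite coverings
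$$
D_k\colon(\tM,J_k)\longrightarrow S .
$$
After right translations, we may assume that $D_k(o)=1$ for a fixed $o\in\tM$. We will show that a subsequence of $(D_k)$ converges to a local biholomorphism.

For an irreducible algebraic representation $V$ of $S$, the maps $x\mapsto D_k(x)v$, $v\in V$, form a space of sections of $E_V$ over $X_k$ of dimension $\dim V$. By a diagonal argument, these spaces have limits
$$
W(V)\subset H^0(X_0,E_V),\qquad\dim W(V)=\dim V,
$$
for all $V$ at once. Among the finite tuples of elements of the spaces $W(V)$, choose one, $F$, whose generic rank $r$ is as large as possible. We claim that $r=n$. We prove this by a count of dimensions in the manner of Siegel \cite{Sie}.

\smallskip
\noindent\emph{Vanishing at one point.}
Let $U\subset\tM$ be the invariant dense open set where $dF$ has rank $r$ and $\fs\cdot F(x)$ has its maximal dimension $d$. For $x\in U$ put
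$$
\fh_x=\{\xi\in\fs\mid\xi F(x)=0\},\qquad\mathcal D_x=dF_x^{-1}(\fs\cdot F(x)).
$$
The first space has codimension $d$ in $\fs$. By Proposition~\ref{invariance}, the second has codimension $r-d$ in the holomorphic tangent space $T_x$. Both form holomorphic bundles over $U$.

Let $s\in W(V)$. The map $(F,s)$ also has rank $r$ on $U$, so $\ker dF_x\subset\ker ds_x$. Applying Proposition~\ref{invariance} to $(F,s)$, we obtain for $x\in U$, $w\in T_x$ and $\xi\in\fs$ that
\begin{equation}\label{ode}
dF_x(w)=\xi F(x)\quad\Longrightarrow\quad ds_x(w)=\xi s(x).
\end{equation}
Suppose that $s$ vanishes to order exactly $j$ at $x$, and let $s_j\colon T_x\to V$ be its leading homogeneous term. By \eqref{ode}, the derivative of $s$ along a local section of $\mathcal D$ vanishes to order at least $j$. So $s_j$ is a polynomial on $T_x/\mathcal D_x$. By \eqref{ode} with $w=0$, local sections of the bundle $(\fh_y)_{y\in U}$ annihilate $s$. So $s_j$ takes values in the space of invariants $V^{\fh_x}$. Hence vanishing to order at least $\ell$ at $x$ imposes at most
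\begin{equation}\label{conditions}
\ell^{\,r-d}\dim V^{\fh_x}
\end{equation}
linear conditions on $W(V)$.

\smallskip
\noindent\emph{The count.}
Embed $S$ in $\mathrm{End}(\fs)$, and let $R_m$ be the space of restrictions to $S$ of polynomials of degree at most $m$. It is invariant under left and right translations, so
$$
R_m=\bigoplus_{V\in I_m}V^*\otimes V
$$
for a finite set $I_m$ of irreducible subrepresentations of $(\C\oplus\fs)^{\otimes m}$. We give each $V\in I_m$ the norm induced by a fixed Hermitian norm on $\C\oplus\fs$.

Choose relatively compact coordinate balls $B_1,\dots,B_p\subset\tM$, with centres $x_i\in U$, such that the $\Gamma$-translates of the concentric balls $\frac12B_i$ cover $\tM$. Finitely many of these translates cover $\bigcup B_i$. So there is a constant $C$ such that, for all $m\geq1$, $V\in I_m$ and $s\in W(V)$,
$$
\max_i\sup_{B_i}|s|\leq C^m\max_i\sup_{\frac12B_i}|s| .
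$$
If $s$ vanishes to order at least $\ell$ at every $x_i$, the Schwarz lemma bounds the right-hand side by $C^m2^{-\ell}\max_i\sup_{B_i}|s|$. Taking $\ell=cm$, where $c$ is a positive integer with $2^c>C$, we get $s=0$. By \eqref{conditions},
$$
\dim V=\dim W(V)\leq(cm)^{r-d}\sum_{i=1}^p\dim V^{\fh_{x_i}} .
$$
We multiply by $\dim V$ and sum over $I_m$. This gives
\begin{equation}\label{count}
\dim R_m\leq(cm)^{r-d}\sum_{i=1}^p\dim R_m^{H_i},
\end{equation}
where $H_i$ is the identity component of the stabilizer of $F(x_i)$, acting by right translations. A function in $R_m^{H_i}$ is determined by its restriction to a $d$-dimensional subvariety of $S$ transverse to $H_i$ at the identity. Thus $\dim R_m^{H_i}=O(m^d)$, and the right-hand side of \eqref{count} is $O(m^r)$. Since $\dim R_m$ grows like $m^n$, we conclude that $r=n$.

\smallskip
\noindent\emph{Convergence of the maps $D_k$.}
For $\xi\in\fs$, let $\tau_k(\xi)$ be the vector field on $\tM$ defined by $dD_k(\tau_k(\xi))=\xi D_k$. Then $\tau_k$ is a holomorphic section of $\mathrm{Hom}(E_\fs,TX_k)$. The map $F$ is a limit of maps $F_k(x)=D_k(x)v_k$, and these satisfy
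$$
dF_k(\tau_k(\xi))=\xi F_k .
$$
Since $F$ is an immersion near some point, the $\tau_k$ are bounded near that point. They are then bounded on $M$. Otherwise a limit of $\tau_k/\|\tau_k\|$ would be a nonzero holomorphic section vanishing on an open set. So we may assume that $\tau_k\to\tau_0$.

Let $\xi_1,\dots,\xi_n$ be a basis of $\fs$, and let $\Psi$ be the bi-invariant holomorphic $n$-form on $S$ with $\Psi(\xi_1,\dots,\xi_n)=1$. The form $\Psi_k=D_k^*\Psi$ descends to $X_k$. The covering $X_k\to\rho(\Gamma)\backslash S$ has degree at most $|\pi_1(S)|$, so the $L^2$ norms of the $\Psi_k$ are bounded, and we may assume that $\Psi_k\to\Psi_0$. The identity $\Psi_k(\tau_k\xi_1,\dots,\tau_k\xi_n)=1$ passes to the limit. Hence $\tau_0$ is invertible at every point.

It follows that the forms $dD_k\,D_k^{-1}=\tau_k^{-1}$ converge. Since $D_k(o)=1$, the maps $D_k$ converge to a $\rho$-equivariant local biholomorphism $D_0\colon(\tM,J_0)\to S$. It induces a holomorphic covering $X_0\to\rho(\Gamma)\backslash S$. For large $k$ this covering is homotopic to the one induced by $D_k$, so the two coverings are isomorphic.
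\end{proof}

\begin{cor}\label{rigid}
Let $X$ be a compact quotient of a semisimple complex Lie group $G$ with $H^1(X,\mathcal O_X)=0$. Then every deformation in the large of $X$ is biholomorphic to $X$. This applies in particular whenever $G$ has no factor of rank one.
\end{cor}

\begin{proof}
Consider a family over a connected base. The set of fibres biholomorphic to $X$ is open because $H^1(X,TX)=0$, and it is closed by Theorem~\ref{semisimple}. The last assertion follows from the vanishing theorem in \cite{Rag1}.
\end{proof}

\section{Parallelizability is not closed in dimension at least four}\label{sec-not}

\noindent
The previous results do not extend to products of a solvable group and a semisimple group. The reason is that the trivial bundle on an elliptic curve degenerates to unstable bundles.

\begin{thrm}\label{not-closed}
For every $n\geq4$ there is a holomorphic family $(X_t)_{t\in\Delta}$ of compact complex $n$-folds such that
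\begin{enumerate}
\item[\rm (i)] the fibres $X_t$, $t\neq0$, are all biholomorphic to one parallelizable manifold, but
\item[\rm (ii)] $X_0$ carries a nonzero holomorphic vector field with zeros.
\end{enumerate}
Consequently, parallelizability is closed under holomorphic deformations in dimension $n$ if and only if $n\leq3$.
\end{thrm}

\begin{proof}
Let $L$ be a line bundle of degree $d\geq2$ on an elliptic curve $E$. Two sections of $L$ without common zeros give an exact sequence
$$
0\longrightarrow L^{-1}\longrightarrow\mathcal O_E^{\oplus2}\longrightarrow L\longrightarrow0,
$$
with class $e\in H^1(E,L^{-2})$. The class $te$ defines an extension $\mathcal V$ on $E\times\Delta$ with trivialized determinant. Its restriction $V_t$ to $E\times\{t\}$ is trivial for $t\neq0$, whereas $V_0=L^{-1}\oplus L$.

Let $\mathcal P\to E\times\Delta$ be the principal $\SL$-bundle of unimodular frames of $\mathcal V$, and let $\Lambda\subset\SL$ be a cocompact lattice. Then $\mathcal P/\Lambda\to\Delta$ is a holomorphic family of compact fourfolds, and its fibre over $t\neq0$ is the parallelizable manifold $E\times(\SL/\Lambda)$.

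A nonzero section $\phi$ of $L^2=\mathrm{Hom}(L^{-1},L)$ is a trace-free endomorphism of $V_0$. It induces a vertical holomorphic vector field on the frame bundle of $V_0$, invariant under the right action of $\SL$. This field descends to $X_0$, and it vanishes exactly over the zeros of $\phi$, which exist because $\deg L^2>0$. So $X_0$ is not parallelizable. For $n>4$ we take the product with a torus.

Finally, a complex Lie group of dimension at most three is solvable or semisimple. Closedness for $n\leq3$ therefore follows from Theorems~\ref{solvable} and~\ref{semisimple}.
\end{proof}

\section{The case of Ghys threefolds}\label{sec-ghys}

\noindent
Corollary~\ref{rigid} leaves out the quotients of $\SL$ that have nontrivial small deformations. In this section we determine their deformations in the large, for torsion-free lattices.

Let $\Lambda\subset\SL$ be a torsion-free cocompact lattice. A homomorphism $u\colon\Lambda\to\SL$ is \emph{admissible} if the action \eqref{action} is properly discontinuous and cocompact. We denote the quotient by $X(\Lambda,u)$ and call it a \emph{Ghys threefold}. Its canonical bundle is trivial. We will use two further known results.

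\begin{enumerate}
\item[(d)] If $u$ is admissible, then there is a map $h\colon\mathbb H^3\to\mathbb H^3$ with Lipschitz constant less than $1$ such that $h\circ\gamma=u(\gamma)\circ h$ for all $\gamma\in\Lambda$. This is the properness criterion of Kassel and Gu\'eritaud--Kassel \cite{Kas,GK}. The other alternative in that criterion, with the two factors exchanged, is excluded here by Mostow rigidity.
\item[(e)] If a discrete subgroup of $\SL\times\SL$ acts properly discontinuously and cocompactly on a nonempty open subset of $\SL$, then this subset is all of $\SL$ (Tholozan \cite{Tho}).
\end{enumerate}

\begin{thrm}\label{ghys-closed}
In the setting \eqref{setting}, suppose that every $X_k$, $k\geq1$, is a Ghys threefold $X(\Lambda,u_k)$. Then $X_0\cong X(\Lambda,u_0)$ for an admissible homomorphism $u_0$.
\end{thrm}

\begin{proof}
By Mostow rigidity, there are only finitely many conjugacy classes of embeddings of $\Gamma$ as a lattice in $\SL$. So along a subsequence we have one isomorphism $\rho\colon\Gamma\to\Lambda$ and biholomorphisms $D_k\colon(\tM,J_k)\to\SL$ with
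$$
D_k(\gamma x)=\rho(\gamma)\,D_k(x)\,u_k(\gamma)^{-1},
$$
where $u_k$ is now regarded as a homomorphism on $\Gamma$. We are free to replace $(D_k,u_k)$ by $(D_kg,\,g^{-1}u_kg)$ for any $g\in\SL$.

\smallskip
\noindent\emph{Normalization.}
Fix a finite generating set of $\Gamma$, and let $\nu(u)$ be the largest operator norm of $u(\gamma)$ for $\gamma$ in this set. Put $C=\nu(\rho)$. For the point $o\in\mathbb H^3$ fixed by $\mathrm{SU}(2)$ we have $\|g\|=e^{d(o,go)/2}$. Hence, by (d), some conjugate of $u_k$ satisfies $\nu\leq C$. In particular, the spectral radius of $u_k(\gamma)$ is at most $C$ for each generator $\gamma$.

Fix a compact set $K\subset\tM$ such that the translates of its interior cover $\tM$, and put $\|D\|=\sup_{x\in K}\|D(x)\|$. The function $g\mapsto\|D_kg\|$ is proper on $\SL$. It therefore has a minimum on the nonempty closed set
\begin{equation}\label{constraint}
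\{g\in\SL\mid\nu(g^{-1}u_kg)\leq C+1\}.
\end{equation}
We normalize $(D_k,u_k)$ so that this minimum is attained at $g=1$. Then $\nu(u_k)\leq C+1$, and we may assume that $u_k\to u_0$.

The homomorphism $u_0$ is not conjugate to $\rho$ in $\PSL$. Otherwise, by local rigidity, the same would hold for $u_k$ with $k$ large, contrary to (d). By Goursat's lemma, the Zariski closure of the image of $(\rho,u_0)$ is thus a product $\SL\times H'$.

\smallskip
\noindent\emph{The sequence $\|D_k\|$ is bounded.}
Suppose that $\|D_k\|\to\infty$ along a subsequence. The maps $D_k/\|D_k\|$ are locally bounded by equivariance, so we may assume that they converge to a $(\rho,u_0)$-equivariant holomorphic map
$$
s\colon(\tM,J_0)\longrightarrow\mathrm{Mat}_2(\C),\qquad\|s\|=1,\quad\det s=0 .
$$
Outside an analytic set of codimension at least two, we can write locally $s=a\,b^{T}$, with $a$ and $b$ holomorphic column vectors. The 2-form
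$$
\beta=\det(a,da)\wedge\det(b,db)
$$
does not depend on the factorization and is $\Gamma$-invariant. By Hartogs' theorem it defines a holomorphic 2-form on $X_0$. By Stokes' theorem $\int_{X_0}d\beta\wedge d\bar\beta=0$, so $d\beta=0$.

Near a general point, after constant changes of basis, we may take $a=z\,(1,p)^T$ and $b=(1,q)^T$. Then $(z,p,q)$ are coordinates on the cone of matrices of rank one, and
$$
0=d\beta=2z\,dz\wedge dp\wedge dq .
$$
So $ds$ has rank at most two. By Proposition~\ref{invariance}, at a general point its image contains the plane $\mathfrak{sl}(2,\C)\cdot s=\{a'b^T\mid a'\in\C^2\}$. The image therefore equals this plane, which means that $dq=0$. In other words, the matrices $s(x)$ have a common kernel line. This line is invariant under $u_0(\Gamma)$.

After conjugating by a fixed element of $\mathrm{SU}(2)$, we may assume that the first column of $s$ is zero and that $u_0$ is upper triangular. Let $g=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$. Then $sg=\lambda^{-1}s$. As $\lambda\to\infty$, the matrix $g^{-1}u_0(\gamma)g$ tends to the diagonal part of $u_0(\gamma)$, whose norm is at most $C$ for each generator $\gamma$. Fix $\lambda$ such that $\nu(g^{-1}u_0g)<C+1$. For large $k$, the element $g$ belongs to \eqref{constraint} and $\|D_kg\|<\|D_k\|$. This contradicts the normalization.

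\smallskip
\noindent\emph{The limit map.}
We may now assume that $D_k$ converges to a $(\rho,u_0)$-equivariant holomorphic map $D_0\colon(\tM,J_0)\to\SL$. Let $\Psi$ be a nonzero bi-invariant holomorphic 3-form on $\SL$. The integral of $D_k^*\Psi$ over a generator of $H_3(\tM,\Z)\cong\Z$ equals $\pm\int_{\mathrm{SU}(2)}\Psi\neq0$. Hence $D_0^*\Psi$ is not identically zero. It descends to $X_0$, so it has no zeros by Lemma~\ref{volume}.

Thus $D_0$ is a local biholomorphism. Being a limit of injective maps, it is injective. The discrete group $(\rho,u_0)(\Gamma)$ then acts properly discontinuously and cocompactly on the open set $D_0(\tM)$, and by (e) this set is $\SL$. Therefore $u_0$ is admissible and $X_0\cong X(\Lambda,u_0)$.
\end{proof}

Jamin \cite{Jam} proved that the family of Ghys threefolds over the representation variety is complete at every admissible homomorphism, extending the result of \cite{Ghys} for the trivial one. So every small deformation of $X(\Lambda,u)$ has the same form. Combining this with Theorem~\ref{ghys-closed}, we obtain the following.

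\begin{cor}\label{ghys-large}
Let $\Lambda\subset\SL$ be a torsion-free cocompact lattice. The complex structures of the form $X(\Lambda,u)$ on the smooth manifold $\Lambda\backslash\SL$ are a union of connected components of the space of all its complex structures. In particular, every deformation in the large of $\Lambda\backslash\SL$ is a Ghys threefold.
\end{cor}

\begin{rmrk}
The limits in Theorem~\ref{not-closed} have at least $h^0(E,L^2)=2d$ independent holomorphic vector fields. So the single manifold $E\times(\SL/\Lambda)$ has infinitely many non-isomorphic smooth limits. None of them admits a Chern-flat Hermitian metric, because holomorphic sections of a Hermitian flat bundle on a compact manifold have constant length. Hence the existence of a Chern-flat metric is not a closed property for $n\geq4$ either.
\end{rmrk}

\begin{rmrk}
We have not classified the limits of quotients of groups that are neither solvable nor semisimple. A limit that is not parallelizable must, however, have positive algebraic dimension. Indeed, by Lemma~\ref{volume} its $n$ limit 1-forms are dependent over the field of meromorphic functions, while they are independent over $\C$.
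\end{rmrk}

\begin{thebibliography}{33}

\bibitem{AS} A. Andreotti, W. Stoll, Extension of holomorphic maps,
\emph{Ann. of Math.} {\bf 72} (1960), 312--349.

\bibitem{BO} W. Barth, M. Otte, \"Uber fast-uniforme Untergruppen komplexer Liegruppen und aufl\"osbare komplexe Mannigfaltigkeiten,
\emph{Comment. Math. Helv.} {\bf 44} (1969), 269--281.

\bibitem{Cat} F. Catanese, Deformation in the large of some complex manifolds, I,
\emph{Ann. Mat. Pura Appl.} {\bf 183} (2004), 261--289.

\bibitem{Dum} S. Dumitrescu, Structures g\'eom\'etriques holomorphes sur les vari\'et\'es complexes compactes,
\emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 34} (2001), 557--571.

\bibitem{Ghys} \'E. Ghys, D\'eformations des structures complexes sur les espaces homog\`enes de $\SL$,
\emph{J. Reine Angew. Math.} {\bf 468} (1995), 113--138.

\bibitem{GK} F. Gu\'eritaud, F. Kassel, Maximally stretched laminations on geometrically finite hyperbolic manifolds,
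\emph{Geom. Topol.} {\bf 21} (2017), 693--840.

\bibitem{HST} K. Hasegawa, L. Sillari, A. Tomassini, Invariant forms compute the Dolbeault cohomology of complex nilmanifolds,
arXiv:2607.26786.

\bibitem{Jam} T. Jamin, On the Teichm\"uller stack of homogeneous space of $\mathrm{SL}_2(\C)$,
arXiv preprint, 2021.

\bibitem{Kas} F. Kassel, Proper actions on corank-one reductive homogeneous spaces,
\emph{J. Lie Theory} {\bf 18} (2008), 961--978.

\bibitem{KS} K. Kodaira, D.C. Spencer, On deformations of complex analytic structures, I, II,
\emph{Ann. of Math.} {\bf 67} (1958), 328--466.

\bibitem{Mos} G.D. Mostow, \emph{Strong rigidity of locally symmetric spaces},
Ann. of Math. Studies 78, Princeton Univ. Press, 1973.

\bibitem{Nak} I. Nakamura, Complex parallelisable manifolds and their small deformations,
\emph{J. Diff. Geom.} {\bf 10} (1975), 85--112.

\bibitem{Olv} P.J. Olver, \emph{Applications of Lie groups to differential equations},
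2nd ed., Grad. Texts in Math. 107, Springer, 1993.

\bibitem{Pop} D. Popovici, Deformation openness and closedness of various classes of compact complex manifolds; examples,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 13} (2014), 255--305.

\bibitem{Rag1} M.S. Raghunathan, Vanishing theorems for cohomology groups associated to discrete subgroups of semisimple Lie groups,
\emph{Osaka J. Math.} {\bf 3} (1966), 243--256.

\bibitem{Rag2} M.S. Raghunathan, \emph{Discrete subgroups of Lie groups},
Ergeb. Math. Grenzgeb. 68, Springer, 1972.

\bibitem{Rol} S. Rollenske, Geometry of nilmanifolds with left-invariant complex structure and deformations in the large,
\emph{Proc. London Math. Soc.} {\bf 99} (2009), 425--460.

\bibitem{Ros} M. Rosenlicht, A remark on quotient spaces,
\emph{An. Acad. Brasil. Ci.} {\bf 35} (1963), 487--489.

\bibitem{Sie} C.L. Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten,
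\emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa} (1955), 71--77.

\bibitem{Sim} C.T. Simpson, Higgs bundles and local systems,
\emph{Publ. Math. IH\'ES} {\bf 75} (1992), 5--95.

\bibitem{Tho} N. Tholozan, Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques,
\emph{Ann. Inst. Fourier} {\bf 65} (2015), 1921--1952.

\bibitem{Ueno} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces},
Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Wang} H.-C. Wang, Complex parallisable manifolds,
\emph{Proc. Amer. Math. Soc.} {\bf 5} (1954), 771--776.

\bibitem{Win} J. Winkelmann, \emph{Complex analytic geometry of complex parallelizable manifolds},
M\'em. Soc. Math. Fr. 72--73, 1998.

\end{thebibliography}
\end{document}
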